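\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\md}{{\rm d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\title[Extreme points in the $\beta'$-Voronoi tessellation]{Sharp Gaussian rates and stable limits for extreme points in the $\beta'$-Voronoi tessellation}
\author{Claude}
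\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the number of extreme points of the $\beta'$-Voronoi tessellation in the window $[-n,n]^d$ for every admissible parameter $\beta>d/2+1$. Bhattacharjee and Gusakova proved a central limit theorem with rate $n^{-d/2}$ for $\beta>5d+1$. We show that this rate holds if and only if $\beta>3d/2+1$, and that the standardized count converges to the standard normal law if and only if $\beta>d+1$. For all $\beta\ge d+1$ we find the exact order of the Wasserstein and Kolmogorov distances to the normal law. At $\beta=d+1$ the correct normalization uses only half of the variance. For $\beta<d+1$ the limit is stable with index $(2\beta-2)/d$. We also obtain the variance asymptotics in all regimes.
\end{abstract}

\maketitle

\section{Introduction}

Laguerre tessellations are the weighted relatives of Voronoi tessellations. Each generator carries a weight, and a generator surrounded by stronger competitors may receive no cell at all. The number of cells is therefore a non-trivial function of the generators. For Poisson input these tessellations were studied in \cite{LZ08}, and three particularly tractable families, the $\beta$-, $\beta'$- and Gaussian models, were developed in a series of papers including \cite{GKT22,GKT23}. Among the three, only the $\beta'$-model has heavy-tailed weights, so that a single generator can remove a very large number of cells. This paper describes how that affects the limit theory.

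\subsection*{Model.} Let $d\ge1$. A \emph{seed} $x=(v,h)\in\R^d\times\R$ consists of a nucleus $v$ and an activation time $h$. With $\operatorname{pow}(w,x):=\|w-v\|^2+h$, the cell of $x$ in a configuration $\mu\ni x$ is
\[
C(x,\mu):=\{w\in\R^d:\operatorname{pow}(w,x)\le \operatorname{pow}(w,z)\text{ for all }z\in\mu\}.
\]
The seed $x$ is an \emph{extreme point} of $\mu$ if its cell has non-empty interior. For $\gamma>0$ and $\beta>d/2+1$, let $\eta=\eta'_\beta$ be a Poisson process on $\R^d\times(-\infty,0)$ with intensity measure
\[
\gamma c'_{d,\beta}(-h)^{-\beta}\,\md h\,\md v,\qquad c'_{d,\beta}=\frac{\Gamma(\beta)}{\pi^{(d+1)/2}\,\Gamma(\beta-\frac{d+1}2)}.
\]
The cells of its extreme points form the \emph{$\beta'$-Voronoi tessellation}. We put
\[
\alpha:=\frac{2\beta-2}{d}>1,\qquad a:=2\gamma c'_{d,\beta}.
\]
The values $\alpha=2$ and $\alpha=3$ correspond to $\beta=d+1$ and $\beta=3d/2+1$.

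\subsection*{Main result.} Let $F_n$ be the number of extreme points of $\eta$ with nucleus in $W_n:=[-n,n]^d$. By stationarity $\E F_n=\lambda(2n)^d$, where $\lambda\in(0,\infty)$ is the intensity of cells (see \cite[Remark 3.5]{BG} for a formula). We use the Wasserstein and Kolmogorov distances
\[
d_W(X,Y):=\sup_{f\in\operatorname{Lip}_1}|\E f(X)-\E f(Y)|,\qquad d_K(X,Y):=\sup_{t\in\R}|\P(X\le t)-\P(Y\le t)|.
\]
Let $\kappa_d$ be the volume of the unit ball and let $N$ be standard normal. For $1<\alpha<2$, let $S_\alpha$ be the centred, spectrally negative $\alpha$-stable variable with
\[
\E e^{itS_\alpha}=\exp\int_0^\infty(e^{-itu}-1+itu)\,u^{-\alpha-1}\,\md u .
\]

\begin{theorem}\label{thm:1}
Let $\beta>d/2+1$ and $d_*\in\{d_W,d_K\}$. All constants below lie in $(0,\infty)$ and depend only on $d,\beta,\gamma$.

\smallskip
\noindent{\rm(a)} There is a constant $V$ such that, as $n\to\infty$,
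\[
\Var F_n\sim\begin{cases}
Vn^d,&\beta>d+1,\\
Vn^d\log n,&\beta=d+1,\\
Vn^{3d+2-2\beta},&\beta<d+1.
\end{cases}
\]
For $\beta=d+1$ one has $V=2^da\lambda^2\kappa_d^2$.

\smallskip
\noindent{\rm(b)} Let $\beta\ge d+1$. Put $s_n^2:=\Var F_n$ if $\beta>d+1$, and $s_n^2:=\frac{V}{2d}\,n^d\log(n^d\log n)$ if $\beta=d+1$. Then, for all sufficiently large $n$,
\[
C_1\delta_n\le d_*\Big(\frac{F_n-\E F_n}{s_n},N\Big)\le C_2\delta_n,
\]
where
\[
\delta_n:=\begin{cases}
n^{-d/2},&\beta>3d/2+1,\\
n^{-d/2}\log n,&\beta=3d/2+1,\\
n^{-(\beta-d-1)},&d+1<\beta<3d/2+1,\\
1/\log n,&\beta=d+1.
\end{cases}
\]

\noindent{\rm(c)} Let $\beta<d+1$ and $s_n:=\lambda\kappa_d\,\big(a(2n)^d/d\big)^{1/\alpha}$. There are constants $C,\varkappa$ such that
\[
d_*\Big(\frac{F_n-\E F_n}{s_n},S_\alpha\Big)\le Cn^{-\varkappa}.
\]
\end{theorem}

We have $s_n^2\sim\frac12\Var F_n$ for $\beta=d+1$. For $\beta<d+1$ we have $s_n^2=o(\Var F_n)$, because $2/\alpha<3-\alpha$ when $1<\alpha<2$. This gives the following consequence.

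\begin{cor}\label{cor:1}
The variable $(F_n-\E F_n)/\sqrt{\Var F_n}$ converges in distribution to $N$ if $\beta>d+1$, to $N/\sqrt2$ if $\beta=d+1$, and to $0$ if $\beta<d+1$. Its distance $d_*$ to $N$ is $O(n^{-d/2})$ if and only if $\beta>3d/2+1$.
\end{cor}

We now relate this to earlier work. For the $\beta$-model with $\beta\ge0$, Schreiber and Yukich \cite{SY} obtained variance asymptotics and a central limit theorem with a rate. Central limit theorems for the $\beta$- and Gaussian models were derived from mixing estimates in \cite{GKT23}. The closest result is that of Bhattacharjee and Gusakova \cite[Theorem 1.1]{BG}. Using region-stabilization \cite{BM22}, they proved that the variance has order $n^d$ and that the rate is $n^{-d/2}$ in these two models, and in the $\beta'$-model for $\beta>5d+1$. They left the range $d/2+1<\beta\le5d+1$ open \cite[Remark 1.3]{BG}. Theorem \ref{thm:1} covers this range and shows that their conclusion fails in part of it.

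Bhattacharjee, Gusakova and Hirsch \cite{BGH} recently obtained rates and functional limit theorems for a different count, that of seeds lying in their own cells, when the activation times have a probability law. Their rates assume a moment of order $3d$, which for a tail like ours would mean $\beta>3d+1$. Trauthwein and Yukich \cite{TY} sharpened the second-order Poincar\'e inequalities of \cite{LPS} and applied them to Laguerre tessellations. The Kolmogorov bounds in \cite{LPS,TY} contain the integrated fourth moment of the add-one cost. For $F_n$ this has order $n^d$ only if $\beta>2d+1$, so these bounds do not give the sharp threshold. Stable limits are known for random grain models with heavy-tailed volumes \cite{KLNS} and for the volume fraction of Boolean models \cite{BDS}. As in \cite{BDS}, our stable limit comes from a dominant linear term.

The proof has a geometric and a probabilistic part. We view the seed $(v,h)$ as the ball of radius $\sqrt{-h}$ around $v$. Although small balls are dense, the second-order difference of $F_n$ vanishes unless the two added balls intersect, just as for additive functionals of a Boolean model \cite{HLS}. Moreover, a large ball removes about $\lambda$ times its volume in extreme points. To avoid fourth moments, we write the Malliavin--Stein identity with a random kernel and separate this kernel from its mean, following Chen and Shao \cite{CS} (see also \cite{CRX}). The fluctuation of the kernel is controlled by the Poincar\'e inequality, as in \cite{LPS}, but here in a weighted $L^2$-space and using that $F_n$ is integer-valued.

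\begin{remark}[Origin of the thresholds]
The number of balls of volume above $u$, per unit volume, is proportional to $u^{-\alpha}$. So $F_n$ resembles a sum of $n^d$ independent terms with tail index $\alpha$, cut off at size $n^d$. For $\alpha=2$, the radii between $1$ and $n$ contribute to the variance evenly on a logarithmic scale, while radii much larger than $\sqrt n$ are typically absent. This explains the factor $1/2$.
\end{remark}

\begin{remark}[Optimality]
The proof shows that the Kolmogorov lower bound in (b) holds for every choice of the scale $s_n$. The lattice argument in Section \ref{sec:proof} also shows that the Wasserstein rate of \cite{BG} is optimal in the $\beta$- and Gaussian models. We do not determine the optimal exponent $\varkappa$ in (c).
\end{remark}

\subsection*{Structure of the paper.} Section \ref{sec:prelim} contains the tools for Poisson functionals and a criterion for normal approximation. In Section \ref{sec:Laguerre} we estimate the effect of adding seeds and derive the variance asymptotics. Section \ref{sec:proof} completes the proof of Theorem \ref{thm:1}.

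\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $B^d(v,r)$ for the closed ball, $|A|$ for the volume of $A$, and $\|\cdot\|_p$ for the norm in $L^p(\P)$. Also $W_R:=[-R,R]^d$ for real $R>0$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d,\beta,\gamma$ and on exponents such as $p,q,k,\tau$. They never depend on $n$, on seeds, on sets or on truncation levels. Throughout, $n$ is sufficiently large.

\subsection{Poisson functionals}
Let $\eta$ be a Poisson process with $\sigma$-finite diffuse intensity measure $\Q$. Put $D_xG(\mu):=G(\mu\cup\{x\})-G(\mu)$ and $D^2_{x,y}:=D_yD_x$. For square-integrable $G=G(\eta)$, the Fock space representation and the Poincar\'e inequality \cite[Chapter 18]{LP} give
\begin{equation}\label{eq:poincare}
\int(\E D_xG)^2\,\Q(\md x)\le\Var G\le\int\E(D_xG)^2\,\Q(\md x).
\end{equation}
Summing over an orthonormal basis extends the upper bound to $G$ with values in a separable Hilbert space.

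Let $P_tG(\mu)$ be the expectation of $G$ at the union of a $t$-thinning of $\mu$ and an independent Poisson process of intensity $(1-t)\Q$. Put $P:=\int_0^1P_t\,\md t$. The operator $P$ preserves constants. By Jensen's inequality and the identity $D_yP_tG=tP_tD_yG$, for $p\ge1$,
\begin{equation}\label{eq:contr}
\|PG\|_p\le\|G\|_p,\qquad \|D_yPG\|_p\le\|D_yG\|_p .
\end{equation}
If $F,G\in L^2(\P)$ and $DF,DG\in L^2(\P\otimes\Q)$, then by \cite[Theorem 20.2]{LP}
\begin{equation}\label{eq:cov}
\Cov(F,G)=\E\int (PD_xF)(D_xG)\,\Q(\md x).
\end{equation}

\subsection{A criterion for normal approximation}
The next lemma is a variant of the concentration inequality approach of \cite{CS}. The kernel $K$ is deterministic but may change sign.

\begin{lemma}\label{lm:stein}
Let $\E X=0$, $\E X^2=1$ and $\delta>0$. Suppose that $K:\R\to\R$ satisfies
\[
\int K(u)\,\md u=1,\qquad \int|K(u)|\,\md u\le L,\qquad \int|K(u)|(|u|\wedge1)\,\md u\le\delta,
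\]
and that for every Lipschitz function $f$,
\[
\Big|\E[Xf(X)]-\int K(u)\,\E f'(X+u)\,\md u\Big|\le\delta\|f'\|_\infty .
\]
Then $d_W(X,N)\le3\delta$ and $d_K(X,N)\le(8+26L)\delta$.
\end{lemma}

\begin{proof}
For any bounded Borel version of $f'$ the assumptions give
\begin{equation}\label{eq:st}
|\E[f'(X)-Xf(X)]|\le\delta\|f'\|_\infty+\int|K(u)|\,|\E f'(X+u)-\E f'(X)|\,\md u .
\end{equation}
We use the standard bounds on solutions of Stein's equation \cite[Lemmas 2.3 and 2.4]{CGS}. For a $1$-Lipschitz test function the solution satisfies $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$. Hence $d_W(X,N)\le3\delta$.

For the Kolmogorov bound we may assume that $\theta:=6\delta\le1$. Put $q:=\sup_z\P(|X-z|\le\theta)$. Fix $z$, and define $f$ by $f(z)=0$ and $f'(w)=1\wedge(2-|w-z|/\theta)_+$. Then $|f|\le2\theta$. The difference $|\E f'(X+u)-\E f'(X)|$ is at most $3q|u|/\theta$ if $|u|\le\theta$, and at most $2q$ otherwise. In both cases it is at most $3q(|u|\wedge1)/\theta$. By \eqref{eq:st},
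\[
\P(|X-z|\le\theta)\le\E f'(X)\le2\theta+\delta+3q\delta/\theta=13\delta+q/2 .
\]
Thus $q\le26\delta$, and $\P(|X-z|\le t)\le5t+26\delta$ for all $z$ and all $t\ge0$.

Now let $f$ be the bounded solution of $f'(w)-wf(w)=\ind(w\le z)-\P(N\le z)$. Then $|f|,|f'|\le1$, so $|(w+u)f(w+u)-wf(w)|\le(|w|+1)|u|$. Consequently
\[
|\E f'(X+u)-\E f'(X)|\le\min\{2,\ 2|u|+\P(|X-z|\le|u|)\}\le7(|u|\wedge1)+26\delta,
\]
and \eqref{eq:st} yields the claim.
\end{proof}

\section{Properties of the $\beta'$-Voronoi tessellation}\label{sec:Laguerre}

\subsection{Seeds as balls}
We substitute $h=-r^2$. From now on a seed is a point $x=(v,r)=(v_x,r_x)$ of $\X:=\R^d\times(0,\infty)$, and $\eta$ has intensity measure
\[
\Q(\md x)=\md v\,\nu(\md r),\qquad \nu(\md r)=a\,r^{-\alpha d-1}\,\md r .
\]
Put
\[
B_x:=B^d(v,r),\qquad \phi_x(w):=r^2-\|w-v\|^2,\qquad U_\mu:=\sup_{x\in\mu}\phi_x .
\]
Then $C(x,\mu)=\{\phi_x=U_\mu\}$. For $x\ne z$ the function $\phi_x-\phi_z$ is affine and not identically zero.

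Call a countable set $\mu\subset\X$ \emph{regular} if $U_\mu>0$ everywhere and if, for each $t>0$, every bounded set meets only finitely many balls of $\mu$ of radius at least $t$. In that case the lower semicontinuous function $U_\mu$ is bounded away from zero on compact sets, so it is locally the maximum of finitely many $\phi_x$. In particular it is continuous, and $C(x,\mu)$ is a compact convex subset of $B_x$.

For a bounded Borel set $A\subset\R^d$ and a seed $x\notin\mu$, define
\begin{align*}
F_A(\mu)&:=\#\{z\text{ extreme in }\mu: v_z\in A\},\\
M(A,\mu)&:=\#\{z\text{ extreme in }\mu: B_z\cap A\ne\emptyset\},\\
\xi(x,\mu)&:=\ind(\phi_x(w)>U_\mu(w)\text{ for some }w).
\end{align*}
For regular $\mu$, $\xi(x,\mu)$ is the indicator that $x$ is extreme in $\mu\cup\{x\}$.

\begin{lemma}\label{lm:geom}
Let $\mu$ be regular and let $x,y\notin\mu$ be distinct.
\begin{enumerate}
\item[(i)] $|D_xF_A(\mu)|\le\xi(x,\mu)(1+M(B_x,\mu))$. Moreover, $D_xF_A(\mu)=0$ if $v_x\notin A$ and $B_x$ meets no ball of $\mu$ with centre in $A$.
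\item[(ii)] $|D_xF_A(\mu)+F_{A\cap B_x}(\mu)|\le1+M(\partial B_x,\mu)$.
\item[(iii)] $|D^2_{x,y}F_A(\mu)|\le3\,\ind(B_x\cap B_y\ne\emptyset)\,\xi(x,\mu)\,\xi(y,\mu)\,(1+M(B_x,\mu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cells shrink when seeds are added, so a seed that is not extreme remains so. Let $z$ be extreme in $\mu$. Put $C:=C(z,\mu)$ and $C_x:=C\cap\{\phi_x\ge\phi_z\}$. Since $\phi_z=U_\mu>0$ on $C$, we have $C_x\subset B_x\cap B_z$.

Say that a finite set $\pi$ of new seeds \emph{kills} $z$ if $z$ is not extreme in $\mu\cup\pi$. This happens if and only if $C=\bigcup_{x\in\pi}C_x$. Indeed, if equality holds, the new cell lies in finitely many hyperplanes. If it fails, the new cell contains a non-empty relatively open subset of the convex body $C$. We have
\begin{equation}\label{eq:D}
D_xF_A(\mu)=\ind(v_x\in A)\,\xi(x,\mu)-\#\{z\text{ extreme in }\mu: v_z\in A,\ x\text{ kills }z\}.
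\end{equation}

(i) If $x$ kills $z$, then $B_z$ meets $B_x$. If $\xi(x,\mu)=0$, then $U_{\mu\cup\{x\}}=U_\mu$ and no cell changes. Both claims follow from \eqref{eq:D}.

(ii) Let $z$ be extreme with $B_z\cap\partial B_x=\emptyset$. If $B_z\cap B_x=\emptyset$, then $v_z\notin B_x$ and $z$ is not killed. Otherwise $B_z\subset B_x$. The affine function $\phi_x-\phi_z$ is then non-negative on $\partial B_z$, hence on $B_z\supset C$, so $z$ is killed. In either case, $z$ is killed exactly when $v_z\in B_x$. Now use \eqref{eq:D}.

(iii) We have $\xi(x,\mu\cup\{y\})\le\xi(x,\mu)$ and $M(B_x,\mu\cup\{y\})\le M(B_x,\mu)+1$. So (i) gives
\begin{equation}\label{eq:Dplus}
|D_xF_A(\mu\cup\{y\})|\le\xi(x,\mu)(2+M(B_x,\mu)),
\end{equation}
and therefore $|D^2_{x,y}F_A(\mu)|\le3\xi(x,\mu)(1+M(B_x,\mu))$. By symmetry, $D^2_{x,y}F_A(\mu)$ also vanishes when $\xi(y,\mu)=0$.

Finally, let $B_x\cap B_y=\emptyset$. Since $\phi_y<0<U_\mu$ on $B_x$, we have $\xi(x,\mu\cup\{y\})=\xi(x,\mu)$, and likewise with $x$ and $y$ exchanged. For extreme $z\in\mu$, the closed sets $C_x$ and $C_y$ are disjoint, while $C$ is connected. Hence
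\[
\ind(C=C_x\cup C_y)=\ind(C=C_x)+\ind(C=C_y).
\]
The effects of $x$ and $y$ thus add up, that is, $D^2_{x,y}F_A(\mu)=0$.
\end{proof}

\subsection{Moment bounds and the effect of a large ball}
For $\rho\in[1,\infty]$, let $\eta^\rho$ be the restriction of $\eta$ to $\X_\rho:=\{x\in\X:r_x\le\rho\}$. We write $F_A^\rho:=F_A(\eta^\rho)$ and $F_A:=F_A(\eta)$. For the difference operators of $F_A^\rho$ we only consider seeds in $\X_\rho$.

\begin{lemma}\label{lm:mom}
Almost surely, $\eta^\rho$ is regular. For $p,k\ge1$ we have $\|\xi(x,\eta^\rho)\|_p\lesssim(r_x\wedge1)^k$. If $A$ is covered by $m$ unit cubes, then $\|M(A,\eta^\rho)\|_p\lesssim m$.
\end{lemma}

\begin{proof}
Let $Q$ be a unit cube and $Q^+$ its closed $2$-neighbourhood. For $t\le1/4$, cover $Q^+$ by $O(t^{-d})$ balls of radius $t$. If one of them contains the nucleus of a seed with radius in $[3t,4t]$, then $U_{\eta^1}\ge5t^2$ on that ball. For each ball, the number of such seeds is Poisson with mean $ct^{-(\alpha-1)d}$, where $c>0$. As $\alpha>1$, a union bound gives, for every $k$,
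\begin{equation}\label{eq:void}
\P\Big(\inf_{Q^+}U_{\eta^1}\le t^2\Big)\lesssim t^k,\qquad 0<t\le1 .
\end{equation}
Regularity follows from \eqref{eq:void}, from $U_{\eta^\rho}\ge U_{\eta^1}$ and from $\int_t^\infty(1+r)^d\nu(\md r)<\infty$. If $r_x\le1$ and $\xi(x,\eta^\rho)=1$, then $U_{\eta^1}<r_x^2$ somewhere in $B_x$. So \eqref{eq:void} also gives the bound on $\xi$.

Among the balls of $\eta$ meeting $Q$, let $Z_0$ count those of radius above $1$. For $j\ge1$, let $Z_j$ count those with radius in $(2^{-j},2^{1-j}]$. Each $Z_j$ is Poisson with mean $O(2^{j\alpha d})$. If a seed counted by $Z_j$, $j\ge1$, is extreme in $\eta^\rho$, then its cell lies in $Q^+$, and $U_{\eta^1}\le U_{\eta^\rho}\le4^{1-j}$ on that cell. Thus
\[
M(Q,\eta^\rho)\le Z_0+\sum_{j\ge1}Z_j\,\ind\Big(\inf_{Q^+}U_{\eta^1}\le4^{1-j}\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:void} with large $k$, the right-hand side has finite $L^p$-norm. Since $M$ is subadditive in $A$, the last claim follows.
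\end{proof}

In particular $\lambda<\infty$. Also $\lambda>0$, because countably many convex cells cover $\R^d$. Define
\[
g(r):=\begin{cases}r^{\alpha d+1},&r<1,\\ r^d,&r\ge1,\end{cases}\qquad\qquad m_q(\rho):=\int_0^\rho g(r)^q\,\nu(\md r)\quad(q\ge1).
\]
For $1\le\rho<\infty$, the quantity $m_q(\rho)$ has order $1$ if $q<\alpha$, order $\log(2\rho)$ if $q=\alpha$, and order $\rho^{(q-\alpha)d}$ if $q>\alpha$.

\begin{prop}\label{prop:diff}
For $p\ge1$, bounded Borel $A$ and $x,y\in\X_\rho$,
\begin{gather}
\|D_xF_A(\eta^\rho)\|_p+\|D_xF_A(\eta^\rho\cup\{y\})\|_p\lesssim g(r_x),\label{eq:D1}\\
\int_{\R^d}\|D^2_{x,y}F_A^\rho\|_p\,\md v_x\lesssim g(r_x)g(r_y).\label{eq:D2}
\end{gather}
Both differences in \eqref{eq:D1} vanish if $\operatorname{dist}(v_x,A)>2\rho$.
\end{prop}

\begin{proof}
Lemma \ref{lm:geom}(i), \eqref{eq:Dplus}, Lemma \ref{lm:mom} and H\"older's inequality give \eqref{eq:D1} and the last claim. For \eqref{eq:D2}, apply Lemma \ref{lm:geom}(iii) with the smaller of the two balls in the role of $B_x$. With $k=\alpha d+1$ this gives
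\[
\|D^2_{x,y}F_A^\rho\|_p\lesssim\ind(B_x\cap B_y\ne\emptyset)\,(r_x\wedge1)^k(r_y\wedge1)^k\big(1\vee(r_x\wedge r_y)\big)^d .
\]
The set of $v_x$ for which the balls meet has volume $O((1\vee r_x\vee r_y)^d)$.
\end{proof}

Next we bound the error made by discarding large balls.

\begin{lemma}\label{lm:trunc}
Let $R,\rho\in[1,\infty)$ and let $A$ be contained in a translate of $W_R$. Then
\begin{equation}\label{eq:T1}
\E|F_A-F_A^\rho|\lesssim R^d\rho^{-(\alpha-1)d},\qquad \P(F_A\ne F_A^\rho)\lesssim(R+\rho)^d\rho^{-\alpha d}.
\end{equation}
If $\rho\ge R$, then also
\begin{equation}\label{eq:T2}
\E(F_A-F_A^\rho)^2\lesssim R^{2d}\rho^{-(\alpha-1)d}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $A\subset W_R$, and call a ball large if its radius exceeds $\rho$. A seed of $\eta^\rho$ whose ball meets no large ball has the same cell in $\eta$ as in $\eta^\rho$. Hence $|F_A-F_A^\rho|$ is at most the number of large balls centred in $A$, plus the number of seeds counted by $F_A^\rho$ whose balls meet a large ball.

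The large balls are independent of $\eta^\rho$. A given ball of radius at most $\rho$ meets one of them with probability at most $\int_\rho^\infty\kappa_d(2r)^d\nu(\md r)\lesssim\rho^{-(\alpha-1)d}$. Since $\|F_A^\rho\|_2\lesssim R^d$ by Lemma \ref{lm:mom}, the first bound follows.

Let $Z$ be the number of large balls meeting $W_{R+\rho}$. It is Poisson with mean $O((R+\rho)^d\rho^{-\alpha d})$ and independent of $\eta^\rho$. The other two bounds follow from $|F_A-F_A^\rho|\le Z+\ind(Z\ge1)F_A^\rho$.
\end{proof}

From now on we fix $\eps:=\min\{1,\alpha-1\}/(3d)$.

\begin{prop}\label{prop:lin}
For bounded Borel $A$, $\rho\in[1,\infty]$ and $x=(v,r)\in\X_\rho$ with $r\ge1$,
\[
\big\|D_xF_A^\rho+\lambda|A\cap B_x|\big\|_2\lesssim r^{d(1-\eps)}.
\]
\end{prop}

\begin{proof}
Put $A':=A\cap B_x$. Lemmas \ref{lm:geom}(ii) and \ref{lm:mom} give $\|D_xF_A^\rho+F_{A'}^\rho\|_2\lesssim r^{d-1}$. By \eqref{eq:T2} with $R=r$, both $\|F_{A'}^\rho-F_{A'}\|_2$ and $\|F_{A'}^r-F_{A'}\|_2$ are $O(r^{d-(\alpha-1)d/2})$. By \eqref{eq:poincare} and Proposition \ref{prop:diff}, $\Var F_{A'}^r\lesssim r^dm_2(r)$. Since $\E F_{A'}=\lambda|A'|$, the norm in question is at most a constant times
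\[
r^{d-1}+r^{d-(\alpha-1)d/2}+(r^dm_2(r))^{1/2}\lesssim r^{d(1-\eps)}.\qedhere
\]
\end{proof}

\subsection{Variance asymptotics}
For finite $\rho\ge2$, write $F_n^\rho:=F_{W_n}^\rho$. For $x\in\X_\rho$ put
\[
\Delta_x:=D_xF_n^\rho,\qquad Y_x:=P\Delta_x,\qquad \ell_x:=\lambda|W_n\cap B_x| .
\]
All three vanish unless $v_x\in W_{n+2\rho}$. By \eqref{eq:contr} and Propositions \ref{prop:diff} and \ref{prop:lin},
\begin{equation}\label{eq:basic}
\begin{aligned}
\|\Delta_x\|_p+\|Y_x\|_p&\lesssim g(r_x),\\
\|\Delta_x+\ell_x\|_2+\|Y_x+\ell_x\|_2&\lesssim r_x^{d(1-\eps)}\qquad\text{if }r_x\ge1 .
\end{aligned}
\end{equation}
By \eqref{eq:cov}, $\Var F_n^\rho=\int_{\X_\rho}\E[Y_x\Delta_x]\,\Q(\md x)$. Hence
\begin{equation}\label{eq:varlin}
\Big|\Var F_n^\rho-\int_{1\le r_x\le\rho}\ell_x^2\,\Q(\md x)\Big|\lesssim(n+\rho)^d\,m_{2-\eps}(\rho).
\end{equation}

\begin{prop}\label{prop:var}
Part {\rm(a)} of Theorem \ref{thm:1} holds. Moreover, if $\alpha=2$, then
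\begin{equation}\label{eq:varcrit}
\Var F_n^\rho=Vn^d\log\rho+O(n^d),\qquad 2\le\rho\le n .
\end{equation}
\end{prop}

\begin{proof}
\emph{The case $\alpha>2$.} Take $\rho=n$. By \eqref{eq:T2}, $\|F_n-F_n^n\|_2^2\lesssim n^{(3-\alpha)d}=o(n^d)$, so it suffices to treat $F_n^n$. By stationarity,
\[
n^{-d}\Var F_n^n=\int_0^n\int_{W_3}\E[G_{n,w,r}\,PG_{n,w,r}]\,\md w\,\nu(\md r),\qquad G_{n,w,r}:=D_{(0,r)}F^n_{W_n-nw}.
\]
We may regard $G_{n,w,r}$ as a functional of $\eta$, since $P$ commutes with restriction. Let $G_r$ be the net change in the number of extreme points caused by adding $(0,r)$ to $\eta$. It is finite by Lemma \ref{lm:mom}.

Almost surely, the balls of $\eta$ meeting $B^d(0,r)$ lie in a bounded set, and the balls meeting that set have bounded radii. So for large $n$ the former balls have the same cells in $\eta^n$ as in $\eta$. For $w\notin\partial W_1$, \eqref{eq:D} now shows that $G_{n,w,r}\to\ind(w\in W_1)G_r$ almost surely. By \eqref{eq:D1} the convergence also holds in $L^2$, and the integrand above is $O(g(r)^2)$. Dominated convergence gives
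\[
n^{-d}\Var F_n^n\to V:=2^d\int_0^\infty\E[G_r\,PG_r]\,\nu(\md r)<\infty .
\]
By \eqref{eq:basic} there is a constant $r_0$ such that $|\E\Delta_x|\ge1$ whenever $v_x\in W_{n/2}$ and $r_x\in[r_0,2r_0]$. The lower bound in \eqref{eq:poincare} therefore gives $V>0$.

\emph{The case $\alpha=2$.} For $r\le n$,
\[
\int_{\R^d}\ell_{(v,r)}^2\,\md v=\lambda^2\kappa_d^2r^{2d}\big((2n)^d+O(n^{d-1}r)\big).
\]
Inserting this in \eqref{eq:varlin} gives \eqref{eq:varcrit} with $V=2^da\lambda^2\kappa_d^2$. As $\|F_n-F_n^n\|_2^2\lesssim n^d$ by \eqref{eq:T2}, we get $\Var F_n\sim Vn^d\log n$.

\emph{The case $\alpha<2$.} Take $\rho=n\log n$. Both $\|F_n-F_n^\rho\|_2^2$ and the right-hand side of \eqref{eq:varlin} are $o(n^{(3-\alpha)d})$. By scaling,
\[
\int_{1\le r_x\le\rho}\ell_x^2\,\Q(\md x)=n^{(3-\alpha)d}\,\lambda^2\int_{1/n\le r_x\le\log n}|W_1\cap B_x|^2\,\Q(\md x).
\]
Thus the claim holds with $V:=\lambda^2\int_\X|W_1\cap B_x|^2\,\Q(\md x)>0$, because $(3-\alpha)d=3d+2-2\beta$. The integral is finite since $1<\alpha<2$ and $|W_1\cap B_x|\lesssim(r_x\wedge1)^d\,\ind(v_x\in W_{1+r_x})$.
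\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

It remains to prove (b) and (c). Throughout this section $2\le\rho\le n$, integrals with respect to $\Q$ extend over $\X_\rho$ unless stated otherwise, and
\[
X_n:=\frac{F_n-\E F_n}{s_n}.
\]
We first record an elementary estimate. For $q<\alpha$ and $s\ge2$, the substitution $u=r^d$ gives
\begin{equation}\label{eq:I}
I_q(s):=\int_1^\infty r^{qd}\min\{1,r^d/s\}\,\nu(\md r)\asymp\begin{cases}
s^{q-\alpha},&\alpha<q+1,\\
s^{-1}\log s,&\alpha=q+1,\\
s^{-1},&\alpha>q+1.
\end{cases}
\end{equation}
In particular, $I_2(n^{d/2})\asymp\delta_n$ for $\alpha>2$. The next lemma is used for both bounds in (b).

\begin{lemma}\label{lm:fluct}
Let $H$ be a separable Hilbert space and $\tau\ge0$. Let $\psi:\Z\to H$ satisfy $\psi(0)=0$ and
\[
\|\psi(j)-\psi(l)\|_H\le|j-l|\,(|j|\vee|l|)^\tau\qquad(j\ne l).
\]
Then $T_\psi:=\int Y_x\,\psi(\Delta_x)\,\Q(\md x)$ satisfies
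\[
\E\|T_\psi-\E T_\psi\|_H^2\lesssim n^d\,m_2(\rho)\,m_{2+\tau}(\rho)^2 .
\]
\end{lemma}

\begin{proof}
Since $\|\psi(j)\|_H\le|j|^{1+\tau}$, \eqref{eq:basic} shows that $T_\psi$ is well defined and square-integrable. Put $\Delta'_x:=\Delta_x+D^2_{x,y}F_n^\rho=D_xF_{W_n}(\eta^\rho\cup\{y\})$. Then
\[
D_yT_\psi=\int\Big[(D_yY_x)\,\psi(\Delta'_x)+Y_x\big(\psi(\Delta'_x)-\psi(\Delta_x)\big)\Big]\,\Q(\md x).
\]
By H\"older's inequality, \eqref{eq:contr} and \eqref{eq:D1}, the integrand has $L^2(\P;H)$-norm at most a constant times $g(r_x)^{1+\tau}\|D^2_{x,y}F_n^\rho\|_6$. Minkowski's inequality and \eqref{eq:D2} give
\[
(\E\|D_yT_\psi\|_H^2)^{1/2}\lesssim g(r_y)\,m_{2+\tau}(\rho).
\]
If $v_y\notin W_{3n}$, then $D^2_{x,y}F_n^\rho=0$ by the last claim of Proposition \ref{prop:diff} with $x$ and $y$ exchanged, so $D_yT_\psi=0$. Now apply the Poincar\'e inequality.
\end{proof}

\medskip
\noindent\underline{\emph{Proof of the upper bound in} (b):}
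We choose
\[
(\rho,\tau):=\begin{cases}
\big(n,\ (\alpha-1)/2\big),&\alpha>2,\\
\big((n^d\log n)^{1/(2d)},\ 3/4\big),&\alpha=2.
\end{cases}
\]
In both cases $\tau>1/2$. Put $\sigma^2:=\Var F_n^\rho$ and $X:=(F_n^\rho-\E F_n^\rho)/\sigma$. By Proposition \ref{prop:var} and its proof, $\sigma^2\asymp s_n^2\asymp n^dm_2(\rho)$. Define
\[
k(u,j):=\ind(u\le j)-\ind(u\le0),\qquad \widehat K(u):=\int Y_x\,k(u,\Delta_x)\,\Q(\md x),\qquad K_0:=\E\widehat K .
\]
For Lipschitz $f$, the identity \eqref{eq:cov} gives
\begin{equation}\label{eq:kernel}
\begin{aligned}
\E[Xf(X)]&=\frac1\sigma\,\E\int Y_x\big(f(X+\Delta_x/\sigma)-f(X)\big)\,\Q(\md x)\\
&=\frac1{\sigma^2}\,\E\int_\R f'(X+u/\sigma)\,\widehat K(u)\,\md u .
\end{aligned}
\end{equation}
We check the assumptions of Lemma \ref{lm:stein} for $K(u):=K_0(\sigma u)/\sigma$.

First, $\int K=\sigma^{-2}\int\E[Y_x\Delta_x]\,\Q(\md x)=1$. By \eqref{eq:basic}, $\int|K|\lesssim\sigma^{-2}n^dm_2(\rho)\lesssim1$. Similarly,
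\begin{align*}
\int|K(u)|(|u|\wedge1)\,\md u&\le\frac1{\sigma^2}\int\E\big[|Y_x\Delta_x|\min\{1,|\Delta_x|/\sigma\}\big]\,\Q(\md x)\\
&\lesssim\frac{n^d}{\sigma^2}\int_0^\rho g(r)^2\min\{1,g(r)/\sigma\}\,\nu(\md r).
\end{align*}
For $\alpha>2$ this is $O(\sigma^{-1}+I_2(\sigma))=O(\delta_n)$. For $\alpha=2$ we have $m_3(\rho)\asymp\rho^d\asymp\sigma$, so it is $O(n^dm_3(\rho)/\sigma^3)=O(1/\log n)$.

By \eqref{eq:kernel}, the last assumption of Lemma \ref{lm:stein} holds as soon as $\delta\ge\sigma^{-2}\E\int|\widehat K-K_0|\,\md u$. To bound this quantity, take $H=L^2(\R)$ and $\psi(j)(u):=(1\vee|u|)^\tau k(u,j)$. For distinct integers $j,l$,
\[
\|\psi(j)-\psi(l)\|_H\le|j-l|^{1/2}(|j|\vee|l|)^\tau\le|j-l|\,(|j|\vee|l|)^\tau .
\]
Also $T_\psi(u)=(1\vee|u|)^\tau\widehat K(u)$, and $\int(1\vee|u|)^{-2\tau}\md u<\infty$. The Cauchy--Schwarz inequality and Lemma \ref{lm:fluct} give
\[
\frac1{\sigma^2}\,\E\int|\widehat K(u)-K_0(u)|\,\md u\lesssim\frac{(n^dm_2(\rho))^{1/2}\,m_{2+\tau}(\rho)}{\sigma^2}\asymp\frac{m_{2+\tau}(\rho)}{\sigma}.
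\]
For $\alpha>2$ we have $2+\tau-\alpha=(3-\alpha)/2$, so the right-hand side has order $\delta_n$ in each of the cases $\alpha>3$, $\alpha=3$ and $\alpha<3$. For $\alpha=2$ it has order $\sigma^{-1/4}=o(\delta_n)$. Lemma \ref{lm:stein} now yields $d_*(X,N)\lesssim\delta_n$.

It remains to remove the truncation. Write
\[
X_n=\frac{\sigma}{s_n}X+\frac{\E F_n^\rho-\E F_n}{s_n}+\frac{F_n-F_n^\rho}{s_n}.
\]
Since $d_*(cN+b,N)\lesssim|c-1|+|b|$ for $c$ bounded away from $0$ and $\infty$, we obtain
\[
d_*(X_n,N)\lesssim d_*(X,N)+\Big|\frac\sigma{s_n}-1\Big|+\frac{\E|F_n-F_n^\rho|}{s_n}+\P(F_n\ne F_n^\rho).
\]
Let $\alpha>2$. By \eqref{eq:T1} the last two terms are $O(n^{-d/2})$. By \eqref{eq:T2},
\[
|\sigma/s_n-1|\le\|F_n-F_n^n\|_2/s_n\lesssim n^{-(\alpha-2)d/2}\lesssim\delta_n .
\]
Let $\alpha=2$. Then $s_n^2=Vn^d\log\rho$, so $|\sigma/s_n-1|\lesssim1/\log n$ by \eqref{eq:varcrit}. By \eqref{eq:T1} the last two terms are $O(n^d\rho^{-2d})=O(1/\log n)$. \qed

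\medskip
\noindent\underline{\emph{Proof of the lower bound in} (b) \emph{for} $\alpha>3$:}
We use the classical lattice argument, as in \cite{Eng,BG}. The variable $X_n$ takes values in a translate $\mathcal L$ of $s_n^{-1}\Z$. The $1$-Lipschitz function $\operatorname{dist}(\cdot,\mathcal L)$ vanishes at $X_n$, so
\[
d_W(X_n,N)\ge\E\operatorname{dist}(N,\mathcal L)\gtrsim1/s_n .
\]
By Chebyshev's inequality, $X_n$ has an atom of mass $\gtrsim1/s_n$. Its Kolmogorov distance to any continuous law is at least half of that mass. Since $s_n\asymp n^{d/2}$, we are done. \qed

\medskip
\noindent\underline{\emph{Proof of the lower bound in} (b) \emph{for} $2\le\alpha\le3$:}
We show that the characteristic function has an imaginary part of order $\delta_n$. To do so we derive a differential equation for it, in the manner of Tikhomirov \cite{Tik}.

Take $\rho=n$, so that $s_n^2\asymp n^dm_2(n)$. Put $X':=(F_n^n-\E F_n^n)/s_n$ and $\chi(t):=\E e^{itX'}$. By \eqref{eq:cov},
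\[
\chi'(t)=i\,\E\big[e^{itX'}T(t)\big],\qquad T(t):=\frac1{s_n}\int Y_x\big(e^{it\Delta_x/s_n}-1\big)\,\Q(\md x).
\]
Let $t\in(0,1]$. By \eqref{eq:basic}, $|\E T(t)|\lesssim1$. Lemma \ref{lm:fluct} with $H=\mathbb C$, $\tau=0$ and $\psi(j)=(s_n/t)(e^{itj/s_n}-1)$ gives
\[
\|T(t)-\E T(t)\|_2\lesssim\frac{n^{d/2}m_2(n)^{3/2}}{s_n^2}\asymp\frac{m_2(n)}{s_n}=o(\delta_n).
\]
Thus $\chi'(t)=i\chi(t)\E T(t)+o(\delta_n)$, uniformly on $[0,1]$. With $\Lambda(t):=\int_0^t\E T(u)\,\md u=O(1)$, integration gives $\chi(t)=e^{i\Lambda(t)}+o(\delta_n)$. Hence
\begin{equation}\label{eq:im}
\operatorname{Im}\chi(t)=e^{-\operatorname{Im}\Lambda(t)}\sin\big(\operatorname{Re}\Lambda(t)\big)+o(\delta_n).
\end{equation}

We claim that $\operatorname{Re}\Lambda(t)\asymp\delta_n$, uniformly in $t\in[1/2,1]$. Put $\omega(y):=\int_0^t(1-\cos uy)\,\md u$. This function is even, and $\omega(y)\asymp1\wedge y^2$ and $|\omega'(y)|\le1\wedge|y|$. Moreover,
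\begin{equation}\label{eq:re}
\operatorname{Re}\Lambda(t)=-\frac1{s_n}\int\E\big[Y_x\,\omega(\Delta_x/s_n)\big]\,\Q(\md x).
\end{equation}
By \eqref{eq:basic}, the seeds with $r_x<1$ contribute $O(n^d/s_n^3)=o(\delta_n)$. For $r=r_x\ge1$, \eqref{eq:basic} gives
\begin{align*}
&\big|\E[Y_x\,\omega(\Delta_x/s_n)]+\ell_x\,\omega(\ell_x/s_n)\big|\\
&\qquad\le\|Y_x+\ell_x\|_2\,\|\omega(\Delta_x/s_n)\|_2+\ell_x\,\E\big|\omega(\Delta_x/s_n)-\omega(-\ell_x/s_n)\big|\\
&\qquad\lesssim s_n^{-1}\,r^{d(2-\eps)}\min\{1,r^d/s_n\}.
\end{align*}
Replacing $Y_x$ and $\Delta_x$ by $-\ell_x$ for these seeds therefore changes \eqref{eq:re} by $O(n^ds_n^{-2}I_{2-\eps}(s_n))$. By \eqref{eq:I} this is $o(\delta_n)$. So
\[
\operatorname{Re}\Lambda(t)=\frac1{s_n}\int_{1\le r_x\le n}\ell_x\,\omega(\ell_x/s_n)\,\Q(\md x)+o(\delta_n).
\]
In this range $0\le\ell_x\le\lambda\kappa_dr_x^d\,\ind(v_x\in W_{2n})$, and the upper bound is attained when $v_x\in W_{n/2}$ and $r_x\le n/2$. Substituting $u=r^d$ and using $s_n=o(n^d)$, we find that the main term has order
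\[
\frac{n^d}{s_n}\int_1^\infty u^{-\alpha}\min\{1,u^2/s_n^2\}\,\md u\asymp\begin{cases}n^ds_n^{-\alpha},&2\le\alpha<3,\\ n^ds_n^{-3}\log s_n,&\alpha=3.\end{cases}
\]
In every case this has order $\delta_n$, which proves the claim. By \eqref{eq:im}, $\operatorname{Im}\chi(t)\gtrsim\delta_n$ on $[1/2,1]$.

Fix a smooth probability density $\zeta$ supported in $[1/2,1]$, and put $f(w):=\int\sin(tw)\zeta(t)\,\md t$. This is an odd Schwartz function, and
\[
\E f(X')=\int\operatorname{Im}\chi(t)\,\zeta(t)\,\md t\gtrsim\delta_n .
\]
By \eqref{eq:T1}, $|\E f(X_n)-\E f(X')|\lesssim\E|F_n-F_n^n|/s_n\lesssim1/s_n=o(\delta_n)$. Since $\E f(cN)=0$ for every $c>0$,
\[
\delta_n\lesssim\E f(X_n)-\E f(cN)\le\min\big\{\|f'\|_\infty\,d_W(X_n,cN),\ \|f'\|_{L^1}\,d_K(X_n,cN)\big\}.
\]
Taking $c=1$ completes the proof of (b). \qed

\medskip
\noindent\underline{\emph{Proof of} (c):}
Let $1<\alpha<2$. For an interval $J\subset(0,\infty)$, consider the compensated Poisson integral
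\[
L_J:=-\lambda\kappa_d\int_{W_n\times J}r_x^d\,(\eta-\Q)(\md x).
\]
It exists in $L^2$ for $J=(0,1]$ because $\alpha<2$, and in $L^1$ for $J=(1,\infty)$ because $\alpha>1$. The substitution $u=\lambda\kappa_dr^d/s_n$ turns $(2n)^d\nu(\md r)$ into $u^{-\alpha-1}\md u$. Hence $L_{(0,\infty)}/s_n$ has exactly the law of $S_\alpha$.

Take $\rho=n^{1/\alpha+\theta}$ with $0<\theta<1-1/\alpha$. We have $\E|L_{(0,1]}|\lesssim n^{d/2}$, and $n^{d/2}/s_n$ is a negative power of $n$. Using \eqref{eq:T1} and $s_n\asymp n^{d/\alpha}$, we also have
\[
\E|L_{(\rho,\infty)}|+\E|F_n-F_n^\rho|\lesssim n^d\rho^{-(\alpha-1)d}\asymp s_n\,n^{-(\alpha-1)d\theta}.
\]

It remains to compare $F_n^\rho$ with $L_{(1,\rho]}$. For $r_x\le1$ we have $D_xL_{(1,\rho]}=0$. For $1<r_x\le\rho$ we have $D_xL_{(1,\rho]}=-\lambda\kappa_dr_x^d\,\ind(v_x\in W_n)$. This equals $-\ell_x$ unless $v_x$ lies within distance $\rho$ of $\partial W_n$, which is a set of volume $O(n^{d-1}\rho)$. The Poincar\'e inequality and \eqref{eq:basic} give
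\[
\frac{\Var(F_n^\rho-L_{(1,\rho]})}{s_n^2}\lesssim\frac{n^dm_2(\rho)}{s_n^2}\Big(\frac{m_{2-2\eps}(\rho)}{m_2(\rho)}+\frac\rho n\Big).
\]
The first factor has order $n^{(2-\alpha)d\theta}$. The second is $O(n^{-c})$ for some $c>0$, uniformly over small $\theta$. Choosing $\theta$ small and combining the estimates, we obtain
\[
d_W(X_n,S_\alpha)\le\frac{\E|F_n-\E F_n-L_{(0,\infty)}|}{s_n}\lesssim n^{-2\varkappa}
\]
for some $\varkappa>0$. Finally, $S_\alpha$ has a bounded density, so $d_K(X_n,S_\alpha)\lesssim d_W(X_n,S_\alpha)^{1/2}\lesssim n^{-\varkappa}$. \qed

\begin{thebibliography}{99}

\bibitem{BG} C. Bhattacharjee and A. Gusakova, \emph{Gaussian approximation for extreme points in Laguerre tessellations}, arXiv:2510.21665 (2025).

\bibitem{BGH} C. Bhattacharjee, A. Gusakova and C. Hirsch, \emph{Functional central limit theorems for Laguerre tessellations}, arXiv:2610.06372 (2026).

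\bibitem{BM22} C. Bhattacharjee and I. Molchanov, \emph{Gaussian approximation for sums of region-stabilizing scores}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{BDS} H. Bierm\'e, O. Durieu and D. Surgailis, \emph{Limit distribution of the sample volume fraction of Boolean set}, arXiv:2505.13340 (2025).

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal Approximation by Stein's Method}, Springer, 2011.

\bibitem{CRX} L. H. Y. Chen, A. R\"ollin and A. Xia, \emph{Palm theory, random measures and Stein couplings}, Ann. Appl. Probab. \textbf{31} (2021).

\bibitem{CS} L. H. Y. Chen and Q.-M. Shao, \emph{Normal approximation under local dependence}, Ann. Probab. \textbf{32} (2004).

\bibitem{Eng} G. Englund, \emph{A remainder term estimate for the normal approximation in classical occupancy}, Ann. Probab. \textbf{9} (1981).

\bibitem{GKT22} A. Gusakova, Z. Kabluchko and C. Th\"ale, \emph{The $\beta$-Delaunay tessellation: description of the model and geometry of typical cells}, Adv. in Appl. Probab. \textbf{54} (2022).

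\bibitem{GKT23} A. Gusakova, Z. Kabluchko and C. Th\"ale, \emph{The $\beta$-Delaunay tessellation IV: mixing properties and central limit theorems}, Stoch. Dyn. \textbf{23} (2023).

\bibitem{HLS} D. Hug, G. Last and M. Schulte, \emph{Second-order properties and central limit theorems for geometric functionals of Boolean models}, Ann. Appl. Probab. \textbf{26} (2016).

\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros and V. Schmidt, \emph{Scaling limits for random fields with long-range dependence}, Ann. Probab. \textbf{35} (2007).

\bibitem{LPS} G. Last, G. Peccati and M. Schulte, \emph{Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization}, Probab. Theory Related Fields \textbf{165} (2016).

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LZ08} C. Lautensack and S. Zuyev, \emph{Random Laguerre tessellations}, Adv. in Appl. Probab. \textbf{40} (2008).

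\bibitem{SY} T. Schreiber and J. E. Yukich, \emph{Variance asymptotics and central limit theorems for generalized growth processes with applications to convex hulls and maximal points}, Ann. Probab. \textbf{36} (2008).

\bibitem{Tik} A. N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. \textbf{25} (1980).

\bibitem{TY} T. Trauthwein and J. E. Yukich, \emph{Second-order Poincar\'e inequalities and localization on the Poisson space}, arXiv:2605.23292 (2026).

\end{thebibliography}

\end{document}
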